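\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\bS{\mathbb{S}}
\def\g{\gamma}
\def\z{\zeta}
\def\w{\omega}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Symplectic extensions of quasiconformal mappings]{Symplectic extensions of nearly conformal mappings of the CR sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unit sphere of $\C^n$, $n\ge2$, is the boundary of complex hyperbolic space and the one-point compactification of a Heisenberg group. Kor\'anyi and Reimann showed that quasiconformal mappings of this sphere which are generated by flows extend to symplectic quasiconformal mappings of complex hyperbolic space. We prove that \emph{every} $K$-quasiconformal mapping with $K\le K_0(n)$ has such an extension. The extension is real analytic and conformally natural, and it is $(1+C(K-1))$-bi-Lipschitz. Consequently, the extendable mappings form an open and closed subgroup of the quasiconformal group, and discrete groups which are $K_0$-quasiconformally conjugate have symplectomorphic quotients, up to sign. Finally, we use Gromov's nonsqueezing theorem to obtain an obstruction: when $n=2$, an extendable mapping cannot take the vertical axis to a rectifiable curve.
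\end{abstract}

\subjclass[2020]{Primary 30L10; Secondary 32V05, 53C17, 53D05}
\keywords{Heisenberg group, quasiconformal mapping, complex hyperbolic space, symplectic extension}

\maketitle

\section{Introduction}

Fix $n\ge2$. Let $\B$ be the unit ball of $\C^n$ with its complex hyperbolic metric $g$ and K\"ahler form $\w$, and let $G$ be its full isometry group. We equip the sphere $\bS=\partial\B$ with the Kor\'anyi metric $d(\z,\xi)=|1-\langle\z,\xi\rangle|^{1/2}$. A homeomorphism $f:\bS\to\bS$ is \emph{$K$-quasiconformal} if the function
$$
H_f(\z)=\limsup_{r\to0}\frac{\sup\{d(f(\z),f(\xi)):d(\z,\xi)\le r\}}{\inf\{d(f(\z),f(\xi)):d(\z,\xi)\ge r\}}
$$
is bounded and is at most $K$ almost everywhere. The least such $K$ is the \emph{dilatation} $K(f)$. A \emph{symplectic extension} of $f$ is a smooth diffeomorphism $F:\B\to\B$ which is bi-Lipschitz for $g$, has continuous boundary values $f$, and satisfies
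$$
F^*\w=\w\qquad\text{or}\qquad F^*\w=-\w .
$$
The second sign is needed for complex conjugation. Since such a map preserves volume, the bi-Lipschitz condition is the same as quasiconformality with respect to $g$.

Does every quasiconformal mapping of $\bS$ have a symplectic extension? This is the complex hyperbolic form of the extension problem which, for Euclidean spheres, was solved in all dimensions by Tukia and V\"ais\"al\"a \cite{TV}. It arises from the work of Kor\'anyi and Reimann \cite{KR94,KR95,KR98}; see also the survey \cite{Platis}. They showed that symplectic quasiconformal mappings of $\B$ have quasiconformal boundary values. In the other direction, they extended quasiconformal \emph{vector fields}, equivariantly, to Hamiltonian vector fields. Integration then gives symplectic extensions of the mappings which are generated by quasiconformal flows. However, there is no measurable Riemann mapping theorem on $\bS$, and to our knowledge it is not known whether a mapping of small dilatation is generated by a flow.

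More is known if the symplectic condition is dropped. Xie \cite{Xie} constructed bi-Lipschitz extensions of all quasiconformal mappings for $n\ge3$. There is also the barycentric extension of Douady and Earle \cite{DE} and Besson, Courtois and Gallot \cite{BCG}, which was recently studied on $\B$ in \cite{KGJ}. These constructions do not control the K\"ahler form.

Our first theorem solves the problem for all mappings of small dilatation. No smoothness is assumed, and no deformation to the identity is needed.

\begin{thm}\label{thm:main}
There exist $K_0>1$ and $C>0$, depending only on $n$, and an assignment $f\mapsto F_f$, defined for all $K_0$-quasiconformal mappings of $\bS$, with the following properties.
\begin{enumerate}
\item $F_f$ is a real analytic symplectic extension of $f$.
\item $F_f$ is $L$-bi-Lipschitz with $L=1+C(K(f)-1)$.
\item $F_{\id}=\id$, and $F_{\g\circ f\circ\alpha}=\g\circ F_f\circ\alpha$ for all $\g,\alpha\in G$.
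\end{enumerate}
\end{thm}

The linear order in (2) cannot be improved in general. For $n=2$ and $0<k<1$, the radial stretch map of \cite{BFP} has dilatation $K=k^{-2}$ and raises the Kor\'anyi norm to the power $k$. The boundary values of an $L$-bi-Lipschitz map of $\B$ are $(1/L)$-H\"older for $d$, so every bi-Lipschitz extension of the stretch has $L\ge\sqrt K$.

Equip the group of quasiconformal mappings of $\bS$ with the Teichm\"uller pseudometric $\log K(h\circ f^{-1})$. Theorem \ref{thm:main} then applies to many mappings of large dilatation as well.

\begin{cor}\label{cor:open}
The mappings which have a symplectic extension form an open and closed subgroup of the quasiconformal group. In particular, this subgroup contains the connected component of the identity.
\end{cor}

Property (3) has the following consequence, in which the groups need not be finitely generated.

\begin{cor}\label{cor:groups}
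Let $\Gamma,\Gamma'\subset \mathrm{PU}(n,1)$ be torsion-free discrete groups which are conjugate on $\bS$ by a $K$-quasiconformal mapping with $K\le K_0$. Then there is a $(1+C(K-1))$-bi-Lipschitz diffeomorphism $\B/\Gamma\to\B/\Gamma'$ which preserves the K\"ahler form up to sign.
\end{cor}

We also obtain an extension from one CR sphere to the next.

\begin{cor}\label{cor:next}
Let $\bS'$ be the unit sphere of $\C^{n+1}$ and regard $\bS$ as $\bS'\cap(\C^n\times\{0\})$. Every $K$-quasiconformal mapping of $\bS$ with $K\le K_0$ extends to a $(1+C(K-1))^2$-quasiconformal mapping of $\bS'$.
\end{cor}

We do not decide whether \emph{all} quasiconformal mappings have symplectic extensions. Our last theorem gives a necessary condition which holds for arbitrary dilatation. Let $\Sigma=\bS\cap\{z_n=0\}$, and let $\mathcal H^{n-1}$ denote Hausdorff measure for the metric $d$.

\begin{thm}\label{thm:obstruction}
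Suppose that $f$ has a symplectic extension. If $U\subset\R^{n-1}$ is open and $\phi:U\to(f(\Sigma),d)$ is Lipschitz, then $\mathcal H^{n-1}(\phi(U))=0$.
\end{thm}

For $n=2$ the circle $\Sigma$ is the vertical axis of the Heisenberg group together with the point at infinity. Heinonen and Semmes \cite{HS} asked whether a quasisymmetric self-map of the Heisenberg group can take this axis to a locally rectifiable curve. By Theorem \ref{thm:obstruction}, their question and the general extension problem cannot both have affirmative answers.

In Section \ref{sec:prelim} we fix notation and state the facts about quasiconformal mappings which we use. In Section \ref{sec:small} we show that a $K$-quasiconformal mapping is within $C(K-1)$ of the identity after a normalization. In Section \ref{sec:extension} we correct the barycentric extension by a canonical flow, and we prove Theorem \ref{thm:main} and its corollaries. Section \ref{sec:obstruction} contains the proof of Theorem \ref{thm:obstruction}.

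\section{Preliminaries}\label{sec:prelim}

The notation $x\lesssim y$ means that $x\le Cy$ with $C$ depending only on $n$. We often omit the composition sign. For $u:\bS\to\C^n$ we put $\|u\|=\sup_{\bS}|u|$, where $|\cdot|$ is the Euclidean norm. Norms and covariant derivatives of tensors on $\B$ are taken with respect to $g$.

\subsection{Complex hyperbolic space}\label{sec:ball}

We refer to \cite{Goldman} for the geometry of $\B$. Our normalization is
\begin{equation}\label{eq:metric}
g=\frac{|dz|^2}{1-|z|^2}+\frac{|\langle dz,z\rangle|^2}{(1-|z|^2)^2},\qquad
\w=d\theta,\qquad
\theta=\frac{\im\langle dz,z\rangle}{2(1-|z|^2)}=-\tfrac12\im\partial\log(1-|z|^2).
\end{equation}
The sectional curvature lies in $[-4,-1]$. The holomorphic isometries form the subgroup $G^+=\mathrm{PU}(n,1)$ of index two in $G$. They preserve $\w$, while the remaining isometries reverse its sign. If $\g\in G^+$ has complex Jacobian determinant $J_\g$, then
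\begin{equation}\label{eq:jacobian}
(1-|\g(z)|^2)^{n+1}=|J_\g(z)|^2(1-|z|^2)^{n+1}.
\end{equation}
The Lie algebra of $G$ consists of the vector fields
\begin{equation}\label{eq:lie}
v(z)=b+Az-\langle z,b\rangle z,\qquad b\in\C^n,\quad A^*=-A.
\end{equation}

The group $G$ acts faithfully on $\bS$, and it acts properly and cocompactly on the space of triples of distinct points of $\bS$. Hence $\g\to\id$ in $G$ if and only if $\|\g-\id\|\to0$. In exponential coordinates one sees that $\|\g-\id\|$ is comparable, near the identity, to the distance from $\g$ to $\id$ in any Riemannian metric on $G$.

\subsection{Quasiconformal mappings}

The Cayley transform identifies the complement of a point of $\bS$ with the Heisenberg group $\C^{n-1}\times\R$. Left translations, dilations and unitary rotations of this group correspond to elements of $G^+$. The horizontal space $H_\z$ at $\z\in\bS$ is the complex orthogonal complement of $\z$ in $\C^n$. It carries the restrictions of the Euclidean metric and symplectic form.

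We use the following results of Pansu \cite{Pansu} and of Kor\'anyi and Reimann \cite{KR95}.

\begin{thm}\label{thm:facts}
\begin{enumerate}
\item The quasiconformal mappings of $\bS$ form a group, with $K(fh)\le K(f)K(h)$ and $K(f^{-1})=K(f)$. Moreover, $K(f)=1$ if and only if $f\in G$.
\item Suppose that $K(f_j)\to1$ and that the images under $f_j$ of three fixed distinct points stay uniformly separated. Then a subsequence of $(f_j)$ converges uniformly to an element of $G$.
\item A $K$-quasiconformal mapping $f$ is Pansu differentiable at almost every $\z$. At almost every $\z$, the horizontal part $A_f(\z):H_\z\to H_{f(\z)}$ of the differential multiplies the symplectic form by a number $\lambda_f(\z)\ne0$, and the ratio of its extreme singular values is at most $K$. The weak horizontal derivatives of $f$ are given by $A_f$, and
$$
\int_{\bS}|\lambda_f|^n\,d\sigma\le1,
$$
where $\sigma$ is the normalized surface measure.
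\end{enumerate}
\end{thm}

\section{Mappings of small dilatation}\label{sec:small}

For a homeomorphism $f$ of $\bS$ and for $K\ge1$, set
$$
\delta(f)=\inf_{\g\in G}\|\g f-\id\|,\qquad \eta(K)=\sup\{\delta(f):K(f)\le K\}.
$$
Theorem \ref{thm:facts} and the cocompactness of the action on triples give $\eta(1)=0$ and $\eta(K)\to0$ as $K\to1$. The aim of this section is to find the rate.

\begin{prop}\label{prop:stability}
For all $K\ge1$ we have $\eta(K)\lesssim K-1$.
\end{prop}

Estimates of this kind in Euclidean space are due to Reshetnyak \cite{Reshetnyak}. Isangulova \cite{Isangulova} obtained them on domains in Heisenberg groups of dimension at least five. We only need the global statement, and we give a proof which includes the case $n=2$.

\subsection{Comparison of scales}

Let $e=(1,0,\dots,0)$ and define $a\in G^+$ by
$$
a(z_1,z')=\left(\frac{5z_1+4}{5+4z_1},\frac{3z'}{5+4z_1}\right).
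$$
In Heisenberg coordinates with $e$ at the origin and $-e$ at infinity, $a$ is the dilation by $1/3$. Its derivative at $e$ is $\mathrm{diag}(\frac19,\frac13,\dots,\frac13)$. Fix a closed Euclidean ball $D\subset\C^n$ centered at $e$ on which $a$ is holomorphic and $|Da|\le2/5$. Let $V$ be the intersection of $\bS$ with the concentric ball of half the radius.

\begin{lem}\label{lem:chain}
Let $K$ be sufficiently close to $1$, suppose that $\eta=\eta(K)>0$, and let $f$ be $K$-quasiconformal with $\|f-\id\|\le2\eta$. Then there are $\g_k\in G^+$, $k\ge0$, such that
\begin{equation}\label{eq:pk}
p_k:=\g_k^{-1}fa^k\quad\text{satisfies}\quad\|p_k-\id\|\le2\eta .
\end{equation}
Moreover, the function $u=f-\id$ satisfies
\begin{equation}\label{eq:osc}
|u(\z)-u(e)|\lesssim(k+1)2^{-k}\eta\qquad\text{for all }\z\in a^k(V)\text{ and }k\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Each $fa^k$ is $K$-quasiconformal, so there are $\g_k\in G$ which satisfy \eqref{eq:pk}, and we may take $\g_0=\id$. Put $h_k=\g_k^{-1}\g_{k+1}$. Then $h_kp_{k+1}=p_ka$. For $\xi\in\bS$ it follows that
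$$
|h_k(p_{k+1}\xi)-a(p_{k+1}\xi)|\le|p_k(a\xi)-a\xi|+|a\xi-a(p_{k+1}\xi)|\lesssim\eta .
$$
As $p_{k+1}$ is onto, $\|h_k-a\|\lesssim\eta$. By \textsection\ref{sec:ball}, if $\eta$ is small then $h_k$ is at distance $\lesssim\eta$ from $a$ in $G$. In particular $h_k\in G^+$, and so $\g_k=h_0\cdots h_{k-1}\in G^+$. We also get $\|h_k-a\|_{C^1(D)}\lesssim\eta$. Thus we may assume that $h_k(D)\subset D$ and that $|Dh_k|\le1/2$ on $D$.

Fix $k$ and $z\in D$. For $0\le i\le k$ let $\epsilon_i=|h_{k-i}\cdots h_{k-1}(z)-a^i(z)|$, so that $\epsilon_0=0$. We have $\epsilon_{i+1}\le\epsilon_i/2+C\eta$, and hence $\epsilon_i\lesssim\eta$ for all $i$. By the chain rule, $D\g_k(z)$ and $Da^k(z)$ are products of $k$ matrices of norm at most $1/2$, and corresponding factors differ by $\lesssim\eta$. Therefore
\begin{equation}\label{eq:der}
|D\g_k|\le2^{-k}\qquad\text{and}\qquad|D(\g_k-a^k)|\lesssim k2^{-k}\eta\qquad\text{on }D.
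\end{equation}

Now let $\xi\in V$. For small $\eta$ we have $p_k\xi\in D$, and
$$
u(a^k\xi)=\big(\g_k(p_k\xi)-\g_k(\xi)\big)+(\g_k-a^k)(\xi).
$$
By \eqref{eq:der}, the first term is $\lesssim2^{-k}\eta$ and the oscillation of the second term over $V$ is $\lesssim k2^{-k}\eta$. Since $e\in V$ and $a^k(e)=e$, this proves \eqref{eq:osc}.
\end{proof}

Theorem \ref{thm:facts} says nothing about the sign of $\lambda_f$. For nearly conformal mappings we can determine it, and so control the tangential Cauchy--Riemann derivative $\bar\partial_bf$.

\begin{lem}\label{lem:dbar}
If $K$ is sufficiently close to $1$ and $f$ is as in Lemma \ref{lem:chain}, then $\lambda_f>0$ almost everywhere and
$$
\|\bar\partial_bf\|_{L^2(\sigma)}\lesssim K-1 .
$$
\end{lem}

\begin{proof}
Suppose that the first claim fails for mappings $f_j$ with $K_j\to1$. After a unitary conjugation we may assume that $f_j$ is Pansu differentiable at $e$, that the bound on singular values in Theorem \ref{thm:facts}(3) holds there, and that $\lambda_{f_j}(e)<0$. Differentiability gives $\beta_{j,k}\in G^+$ such that $\beta_{j,k}f_ja^k$ converges uniformly on $V$, as $k\to\infty$, to a graded automorphism $T_j$ of the Heisenberg group. Composing with a dilation, we may assume that the horizontal part of $T_j$ multiplies the symplectic form by $-1$. Its singular values then lie in $[K_j^{-1/2},K_j^{1/2}]$.

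Along a subsequence, these horizontal parts converge to an antiunitary map. Hence $T_j$ converges on $V$ to an element $T\in G\setminus G^+$. Choose $k_j$ so that $\beta_{j,k_j}f_ja^{k_j}\to T$ uniformly on $V$. By Lemma \ref{lem:chain} we can write
$$
\beta_{j,k_j}f_ja^{k_j}=\g_j'q_j,\qquad\g_j'\in G^+,\qquad\|q_j-\id\|\to0 .
$$
Since the action on triples is proper, a subsequence of $(\g_j')$ converges to some $\g'\in G^+$, and $\g'=T$ on $V$. This is impossible, because the horizontal differential of $\g'$ is complex linear and that of $T$ is antilinear.

So $\lambda_f>0$ almost everywhere. By polar decomposition, $A_f=\lambda_f^{1/2}UP$, where $U$ is unitary and $P$ is a positive symplectic map with eigenvalues in $[K^{-1/2},K^{1/2}]$. The antilinear part of $A_f$ is that of $\lambda_f^{1/2}U(P-I)$. Thus $|\bar\partial_bf|\lesssim(K-1)\lambda_f^{1/2}$, and the estimate follows from the integral bound in Theorem \ref{thm:facts}(3).
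\end{proof}

\subsection{Proof of Proposition \ref{prop:stability}}

Suppose that the proposition is false. Since $\eta(K)\le2$, there are $K_j\downarrow1$ such that $\eta_j=\eta(K_j)>0$ and $(K_j-1)/\eta_j\to0$. Choose $K_j$-quasiconformal mappings $f_j$ with
\begin{equation}\label{eq:choice}
\delta(f_j)\ge\eta_j/2\qquad\text{and}\qquad\|f_j-\id\|\le2\eta_j,
\end{equation}
and put $v_j=(f_j-\id)/\eta_j$. These functions are uniformly bounded. The sets $a^k(V)$ are neighborhoods of $e$ in $\bS$, so \eqref{eq:osc} shows that $(v_j)$ is equicontinuous at $e$. By unitary conjugation it is equicontinuous at every point. Passing to a subsequence, we may assume that $v_j\to v$ uniformly.

Lemma \ref{lem:dbar} gives $\|\bar\partial_bv_j\|_{L^2}\lesssim(K_j-1)/\eta_j\to0$. Thus $v$ is a continuous CR function. By the Bochner--Hartogs theorem it extends continuously to a holomorphic map $\B\to\C^n$. Also, $|f_j|=1$ gives $2\re\langle v_j(\z),\z\rangle=-\eta_j|v_j(\z)|^2$, so that
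\begin{equation}\label{eq:tangent}
\re\langle v(\z),\z\rangle=0\qquad\text{for all }\z\in\bS .
\end{equation}

Expand $v=\sum_{m\ge0}v^{(m)}$ in homogeneous polynomials. Replace $\z$ by $e^{it}\z$ in \eqref{eq:tangent} and compare Fourier coefficients in $t$. Writing $b=v^{(0)}$ and using homogeneity, we obtain, for all $z\in\C^n$,
$$
\re\langle v^{(1)}(z),z\rangle=0,\qquad
\big\langle v^{(2)}(z)+\langle z,b\rangle z,\,z\big\rangle=0,\qquad
\langle v^{(m)}(z),z\rangle=0\quad(m\ge3).
$$
Differentiating the last two identities in $\bar z$ shows that $v$ has the form \eqref{eq:lie}.

Let $\g_j\in G^+$ be the flow of $v$ at time $-\eta_j$. Then
$$
\g_jf_j-\id=\eta_j(v_j-v\circ f_j)+O(\eta_j^2)=o(\eta_j)
$$
uniformly on $\bS$. This contradicts \eqref{eq:choice}. \qed

\section{Symplectic extensions}\label{sec:extension}

In \textsection\ref{sec:bary} we show that the barycentric extension $E$ of a nearly conformal mapping is nearly isometric. To make it symplectic by Moser's method \cite{Moser} we need a small primitive of $E^*\w-\w$. For Theorem \ref{thm:main}(3) this primitive must also be canonical. It cannot come from an equivariant operator on all bounded closed forms, since $\w$ itself has no $G^+$-invariant primitive. In \textsection\ref{sec:primitive} we obtain it instead from the $2$-jet of $E$. The proofs are completed in \textsection\ref{sec:moser} and \textsection\ref{sec:cors}.

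\subsection{The barycentric extension}\label{sec:bary}

For $x,y\in\B$ and $\xi\in\bS$, the Busemann functions and visual measures are
$$
b_\xi(y)=\frac12\log\frac{|1-\langle y,\xi\rangle|^2}{1-|y|^2},\qquad
d\nu_x(\z)=\frac{(1-|x|^2)^n}{|1-\langle x,\z\rangle|^{2n}}\,d\sigma(\z).
$$
If $m$ is a probability measure on $\bS$ without atoms, then $y\mapsto\int b_\xi(y)\,dm(\xi)$ has positive definite Hessian and a unique critical point, the \emph{barycenter} of $m$. The barycenter is $G$-equivariant \cite[Appendix A]{BCG}.

For a homeomorphism $f$ of $\bS$, let $E_f(x)$ be the barycenter of $f_*\nu_x$. Since $\g_*\nu_x=\nu_{\g x}$ for $\g\in G$, and since the barycenter of $\sigma$ is $0$, we have
\begin{equation}\label{eq:natural}
E_{\id}=\id,\qquad E_{\g f\alpha}=\g E_f\alpha\quad\text{for all }\g,\alpha\in G .
\end{equation}

\begin{lem}\label{lem:bary}
The map $E_f:\B\to\B$ is real analytic and has continuous boundary values $f$. There is a fixed neighborhood $W$ of $0$ such that, whenever $\|f-\id\|$ is sufficiently small,
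$$
\|E_f-\id\|_{C^3(W)}\lesssim\|f-\id\| .
$$
\end{lem}

\begin{proof}
The point $y=E_f(x)$ is the unique solution of
$$
\Psi_f(x,y):=\int_{\bS}D_yb_{f(\z)}(y)\,d\nu_x(\z)=0 .
$$
The function $\Psi_f$ is real analytic, and $D_y\Psi_f$ is invertible at each of its zeros. Hence $E_f$ is real analytic. Since $b_\xi(y)$ is smooth in $(\xi,y)$, we have $\|\Psi_f-\Psi_{\id}\|_{C^4}\lesssim\|f-\id\|$ on a fixed neighborhood of $(0,0)$. As $\Psi_{\id}(x,x)=0$, the estimate follows from the implicit function theorem and implicit differentiation.

Now let $x_j\to\z\in\bS$. The measures $m_j=f_*\nu_{x_j}$ converge weakly to the point mass at $f(\z)$. Suppose that, along a subsequence, the points $y_j=E_f(x_j)$ converge in $\overline\B$ to a point other than $f(\z)$. Since the curvature is at most $-1$, there is a neighborhood $N$ of $f(\z)$ in $\bS$ such that, for large $j$ and all $\xi\in N$, the unit vectors $\nabla b_\xi(y_j)$ and $\nabla b_{f(\z)}(y_j)$ make an angle of at most $\pi/3$. Then
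$$
0=\int_{\bS}g\big(\nabla b_\xi(y_j),\nabla b_{f(\z)}(y_j)\big)\,dm_j(\xi)\ge\tfrac12m_j(N)-(1-m_j(N)),
$$
which fails for large $j$. Thus $E_f(x_j)\to f(\z)$.
\end{proof}

\begin{lem}\label{lem:near}
Let $f$ be $K$-quasiconformal with $K$ sufficiently close to $1$. Then $E_f$ is a diffeomorphism of $\B$, and there is a sign $s(f)\in\{1,-1\}$ such that, everywhere on $\B$,
\begin{equation}\label{eq:near}
|E_f^*g-g|+|E_f^*\w-s(f)\w|+|\nabla(E_f^*\w)|\lesssim K-1 .
\end{equation}
If $s(f)=1$, then for each $x\in\B$ there are $\alpha,\g\in G^+$ such that
\begin{equation}\label{eq:jet}
\alpha(0)=x\qquad\text{and}\qquad\|\g E_f\alpha-\id\|_{C^3(W)}\lesssim K-1 .
\end{equation}
\end{lem}

\begin{proof}
Given $x$, choose $\alpha\in G^+$ with $\alpha(0)=x$. Proposition \ref{prop:stability} gives $\g\in G$ with $\|\g f\alpha-\id\|\lesssim K-1$. Then \eqref{eq:jet} follows from \eqref{eq:natural} and Lemma \ref{lem:bary}. Since $\nabla\w=0$, this proves \eqref{eq:near} at $x$, with sign $1$ if $\g\in G^+$ and sign $-1$ otherwise. The form $E_f^*\w$ is continuous and $\B$ is connected, so the sign does not depend on $x$.

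By \eqref{eq:near}, $E_f^*g$ is a complete Riemannian metric. Hence $E_f$ is a covering map of $\B$, and therefore a diffeomorphism.
\end{proof}

\subsection{An invariant primitive}\label{sec:primitive}

Let $E:\B\to\B$ be a smooth map, not necessarily holomorphic, and let $J_E=\det(\partial E_i/\partial z_j)$. Where $J_E\ne0$, define the real $1$-form
\begin{equation}\label{eq:beta}
\beta_E=E^*\theta-\theta+\frac1{2(n+1)}\im\frac{dJ_E}{J_E}.
\end{equation}
This is a version of the usual transgression of the first Chern form. It is available because $\w$ is a multiple of the curvature of the canonical bundle.

\begin{lem}\label{lem:beta}
Suppose that $J_E$ vanishes nowhere, and let $c(z)=\bar z$.
\begin{enumerate}
\item $d\beta_E=E^*\w-\w$.
\item $\beta_{\g E\alpha}=\alpha^*\beta_E$ for all $\g,\alpha\in G^+$.
\item $\beta_{cEc}=-c^*\beta_E$.
\end{enumerate}
\end{lem}

\begin{proof}
The last term of \eqref{eq:beta} is closed, which gives (1).

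Let $\g\in G^+$. Take logarithms in \eqref{eq:jacobian} and apply $-\frac1{2(n+1)}\im\partial$. Since $\g$ and $J_\g$ are holomorphic, \eqref{eq:metric} yields
$$
\g^*\theta-\theta=-\frac1{2(n+1)}\im\frac{dJ_\g}{J_\g},
$$
that is, $\beta_\g=0$. For holomorphic $\g$ and $\alpha$ the chain rule gives
$J_{\g E\alpha}=(J_\g\circ E\alpha)(J_E\circ\alpha)J_\alpha$. Hence
$$
\beta_{\g E\alpha}=(E\alpha)^*\beta_\g+\alpha^*\beta_E+\beta_\alpha=\alpha^*\beta_E .
$$

Finally, (3) follows from $c^*\theta=-\theta$ and $J_{cEc}=\overline{J_E\circ c}$.
\end{proof}

\begin{lem}\label{lem:betasmall}
Let $f$ be $K$-quasiconformal with $K$ sufficiently close to $1$, and suppose that $s(f)=1$. Then $J_{E_f}$ vanishes nowhere, and
$$
|\beta_{E_f}|+|\nabla\beta_{E_f}|\lesssim K-1\qquad\text{on }\B .
$$
\end{lem}

\begin{proof}
Fix $x$, take $\alpha,\g\in G^+$ as in \eqref{eq:jet}, and put $\tilde E=\g E_f\alpha$. Then $J_{\tilde E}(0)\ne0$, so $J_{E_f}(x)\ne0$. The values of $\beta_{\tilde E}$ and $\nabla\beta_{\tilde E}$ at $0$ are smooth functions of the $3$-jet of $\tilde E$ at $0$, and they vanish at the jet of the identity. By \eqref{eq:jet} they are $\lesssim K-1$. Since $\alpha$ is an isometry, Lemma \ref{lem:beta}(2) transfers this bound to $x$.
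\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:moser}

Let $K=K(f)\le K_0$, where $K_0$ is close enough to $1$ for the preceding lemmas and for the estimates below. Suppose first that $s(f)=1$, and write $E=E_f$ and $\beta=\beta_E$. For $0\le t\le1$ put
$$
\w_t=\w+t\,d\beta=(1-t)\w+tE^*\w .
$$
By \eqref{eq:near}, these closed forms are uniformly nondegenerate and $|\nabla\w_t|\lesssim K-1$. Define a vector field $X_t$ by
\begin{equation}\label{eq:field}
\iota_{X_t}\w_t=-\beta .
\end{equation}
It is real analytic in all variables. Differentiating \eqref{eq:field} and using Lemma \ref{lem:betasmall}, we get
\begin{equation}\label{eq:X}
|X_t|+|\nabla X_t|\le C_1(K-1),
\end{equation}
where $C_1$ depends only on $n$. Since $g$ is complete, $X_t$ generates real analytic diffeomorphisms $\psi_t$ of $\B$, $0\le t\le1$, with $\psi_0=\id$. Define
$$
F_f=E\circ\psi_1 .
$$

We have
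$$
\frac{d}{dt}\psi_t^*\w_t=\psi_t^*\big(d\iota_{X_t}\w_t+d\beta\big)=0,
$$
so $F_f^*\w=\psi_1^*\w_1=\w$. By \eqref{eq:X} and Gr\"onwall's inequality, $\psi_1$ is $e^{C_1(K-1)}$-bi-Lipschitz. Together with \eqref{eq:near}, this gives (2). Also, $\psi_1$ moves points a bounded hyperbolic distance, so it extends continuously by the identity to $\bS$. By Lemma \ref{lem:bary}, $F_f$ has boundary values $f$. This proves (1). For $f=\id$ we have $\beta=0$, and so $F_{\id}=\id$.

Now let $\g,\alpha\in G$ be both holomorphic or both antiholomorphic. This is exactly the condition that $f'=\g f\alpha$ again has $s(f')=1$. By \eqref{eq:natural} and Lemma \ref{lem:beta}, the forms associated with $f'$ are $\beta'=\pm\alpha^*\beta$ and $\w_t'=\pm\alpha^*\w_t$, with the same sign. Thus $X_t'=\alpha^*X_t$ and $\psi_t'=\alpha^{-1}\psi_t\alpha$. It follows that
\begin{equation}\label{eq:equiv}
F_{\g f\alpha}=\g F_f\alpha .
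\end{equation}

For an arbitrary $K_0$-quasiconformal $f$, choose $\g,\alpha\in G$ with $s(\g f\alpha)=1$ and set $F_f=\g^{-1}F_{\g f\alpha}\alpha^{-1}$. By \eqref{eq:equiv} this is independent of the choice, and it agrees with the earlier definition when $s(f)=1$. Properties (1)--(3) follow. \qed

\subsection{Proofs of the corollaries}\label{sec:cors}

\begin{proof}[Proof of Corollary \ref{cor:open}]
Symplectic extensions can be composed and inverted, so the extendable mappings form a subgroup. If $K(hf^{-1})\le K_0$, then $hf^{-1}$ is extendable by Theorem \ref{thm:main}. Hence $h$ is extendable if and only if $f$ is. Thus both the subgroup and its complement are open.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Let $f$ be the conjugacy. If $\g\in\Gamma$ and $f\g=\g'f$, then Theorem \ref{thm:main}(3) gives $F_f\g=\g'F_f$. So $F_f$ descends to the quotients.
\end{proof}

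For the last corollary we use a removability theorem of Balogh, Koskela and Rogovin \cite{BKR}, in the following special case. Let $h$ be a homeomorphism of $\bS'$, which has Hausdorff dimension $2n+2$. If $H_h\le H$ outside a set of $\sigma$-finite $(2n+1)$-dimensional Hausdorff measure, then $h$ is $H$-quasiconformal.

\begin{proof}[Proof of Corollary \ref{cor:next}]
Write the points of $\bS'\setminus\bS$ as $(z,w)$ with $z\in\B$ and $w=(1-|z|^2)^{1/2}e^{i\varphi}$. The standard contact form of $\bS'$ is
$$
\im(\langle dz,z\rangle+\bar w\,dw)=(1-|z|^2)(d\varphi+2\theta).
$$
On horizontal vectors we have $\bar w\,dw=-\langle dz,z\rangle$, and hence $|dz|^2+|dw|^2=(1-|z|^2)g$ by \eqref{eq:metric}. So the projection to $\B$ is conformal on each horizontal space.

Let $F=F_f$, which is $L$-bi-Lipschitz with $L=1+C(K-1)$. There are a sign $s$ and a smooth function $u$ on $\B$ such that $F^*\theta=s\theta+du$. The diffeomorphism
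$$
h(z,\varphi)=(F(z),\,s\varphi-2u(z))
$$
multiplies $d\varphi+2\theta$ by $s$. It is therefore a smooth contact map with $H_h\le L^2$ on $\bS'\setminus\bS$. Since $F$ has boundary values $f$, setting $h=f$ on $\bS$ gives a homeomorphism of $\bS'$. The Hausdorff dimension of $\bS$ is $2n$, so the removability theorem applies.
\end{proof}

\section{An obstruction to symplectic extension}\label{sec:obstruction}

We now turn to Theorem \ref{thm:obstruction}. We use Gromov's nonsqueezing theorem \cite{Gromov}: a Euclidean ball of radius $R$ in $\C^n$ has no symplectic embedding into the cylinder $\{|w_n|<r\}$ if $R>r$. By complex conjugation, the same holds for embeddings which reverse the sign of the symplectic form. In \textsection\ref{sec:tubes} we compare the neighborhoods of two kinds of totally geodesic subspaces of $\B$, and in \textsection\ref{sec:obproof} we prove the theorem.

\subsection{Neighborhoods of totally geodesic subspaces}\label{sec:tubes}

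Let $\Pi=\B\cap\{z_n=0\}$. This subspace is totally geodesic and its boundary is $\Sigma$.

\begin{lem}\label{lem:cylinder}
For each $\rho>0$, the set $\{z\in\B:\dist(z,\Pi)<\rho\}$ is symplectomorphic to the cylinder $\{w\in\C^n:|w_n|<\sinh\rho\}$.
\end{lem}

\begin{proof}
The diffeomorphism $w=z/(1-|z|^2)^{1/2}$ from $\B$ onto $\C^n$ pulls $\frac12\im\langle dw,w\rangle$ back to $\theta$, so it is symplectic; compare \cite{McDuff}. Moreover, $\sinh\dist(z,\Pi)=|w_n|$. Indeed, both sides are invariant under the stabilizer of $\Pi$ in $G^+$, and they agree at the points $(0,\dots,0,z_n)$, which meet every orbit.
\end{proof}

For the second kind of subspace we use horospherical coordinates $(x,y,t,s)\in\R^{n-1}\times\R^{n-1}\times\R\times\R$ on $\B$. In these coordinates
$$
g=ds^2+e^{2s}(|dx|^2+|dy|^2)+e^{4s}(dt-2y\cdot dx)^2,\qquad
\w=d\big(\tfrac12e^{2s}(dt-2y\cdot dx)\big),
$$
and $(x,y,t)$ are coordinates on the Heisenberg group at $s=+\infty$. The submanifold $\Lambda=\{y=0,\ t=0\}$ is a totally geodesic real hyperbolic $n$-space. Its boundary $\partial\Lambda\subset\bS$ is the closure of the horizontal subgroup $\{y=0,\ t=0\}$.

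\begin{lem}\label{lem:balls}
Closed Euclidean balls of $\C^n$ of every radius embed symplectically into $\{z\in\B:\dist(z,\Lambda)\le2\}$.
\end{lem}

\begin{proof}
Put $q=(x,s)$ and $p=e^{2s}(y,t)$. Then
$$
\tfrac12e^{2s}(dt-2y\cdot dx)=d(\tfrac12e^{2s}t)-p\cdot dq,
$$
so $\w=\sum dq_i\wedge dp_i$. Moving first $y$ and then $t$ to zero shows that the distance to $\Lambda$ is at most $e^s|y|+e^{2s}|t|$. On the set $\{s\ge0,\ |p|\le1\}$ this is at most $2$. That set is the product of a half-space and a unit ball. It contains a translate of the image of the ball of radius $R$ under the symplectic map $(q,p)\mapsto(Rq,p/R)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obstruction}}\label{sec:obproof}

Let $F$ be an $L$-bi-Lipschitz symplectic extension of $f$, and suppose that $\mathcal H^{n-1}(\phi(U))>0$. By Pansu's differentiation theorem \cite{Pansu} and the area formula for Lipschitz maps into metric spaces \cite{Kirchheim}, there is a point $u_0\in U$ at which $\phi$ has an injective Pansu differential. The image of this differential is a horizontal subgroup of dimension $n-1$, and all such subgroups are equivalent under unitary rotations. Translate $\phi(u_0)$ to the origin, rotate, and dilate by larger and larger factors. We obtain $\g_j\in G^+$ such that
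\begin{equation}\label{eq:limit}
d(\z,\g_jf(\Sigma))\to0\qquad\text{for every }\z\in\partial\Lambda .
\end{equation}

Put $F_j=\g_jF$. By the Morse lemma there is $M=M(L)$ such that $F_j^{-1}$ maps each geodesic line into the $M$-neighborhood of the geodesic line with the corresponding endpoints. In particular, a line with both endpoints in $\g_jf(\Sigma)$ is mapped into the $M$-neighborhood of $\Pi$. Each point $z\in\Lambda$ lies on a line with endpoints in $\partial\Lambda$. By \eqref{eq:limit}, there are lines with endpoints in $\g_jf(\Sigma)$ whose distances to $z$ tend to zero. Hence
$$
\limsup_{j\to\infty}\dist(F_j^{-1}(z),\Pi)\le M\qquad\text{for every }z\in\Lambda .
$$
The maps $F_j^{-1}$ are $L$-Lipschitz, so this holds uniformly on compact subsets of $\Lambda$.

Let $\rho=M+2L+1$ and $R>\sinh\rho$. By Lemma \ref{lem:balls}, there is a symplectically embedded closed ball $Q$ of radius $R$ within distance $2$ of $\Lambda$. Since $Q$ is compact, for large $j$ we have
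$$
F_j^{-1}(Q)\subset\{z\in\B:\dist(z,\Pi)<\rho\}.
$$
The map $F_j^{-1}$ preserves $\w$ up to sign. By Lemma \ref{lem:cylinder}, this contradicts the nonsqueezing theorem. \qed

\begin{thebibliography}{BCG95}

\bibitem[BFP13]{BFP} Z.~M. Balogh, K.~F\"assler and I.~D. Platis, \emph{Modulus method and radial stretch map in the Heisenberg group}, Ann. Acad. Sci. Fenn. Math. \textbf{38} (2013), 149--180.

\bibitem[BKR07]{BKR} Z.~M. Balogh, P.~Koskela and S.~Rogovin, \emph{Absolute continuity of quasiconformal mappings on curves}, Geom. Funct. Anal. \textbf{17} (2007), 645--664.

\bibitem[BCG95]{BCG} G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. \textbf{5} (1995), 731--799.

\bibitem[DE86]{DE} A.~Douady and C.~J. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. \textbf{157} (1986), 23--48.

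\bibitem[Gol99]{Goldman} W.~M. Goldman, \emph{Complex hyperbolic geometry}, Oxford University Press, 1999.

\bibitem[Gro85]{Gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[HS97]{HS} J.~Heinonen and S.~Semmes, \emph{Thirty-three yes or no questions about mappings, measures, and metrics}, Conform. Geom. Dyn. \textbf{1} (1997), 1--12.

\bibitem[Isa07]{Isangulova} D.~V. Isangulova, \emph{Local stability of mappings with bounded distortion on Heisenberg groups}, Siberian Math. J. \textbf{48} (2007).

\bibitem[KGJ26]{KGJ} D.~Kalaj, A.~Gjokaj and V.~Ja\'cimovi\'c, \emph{Bergman barycentric extensions of boundary homeomorphisms of the complex ball}, arXiv:2609.28014.

\bibitem[Kir94]{Kirchheim} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

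\bibitem[KR94]{KR94} A.~Kor\'anyi and H.~M. Reimann, \emph{Contact transformations as limits of symplectomorphisms}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{318} (1994), 1119--1124.

\bibitem[KR95]{KR95} A.~Kor\'anyi and H.~M. Reimann, \emph{Foundations for the theory of quasiconformal mappings on the Heisenberg group}, Adv. Math. \textbf{111} (1995), 1--87.

\bibitem[KR98]{KR98} A.~Kor\'anyi and H.~M. Reimann, \emph{Equivariant extension of quasiconformal deformations into the complex unit ball}, Indiana Univ. Math. J. \textbf{47} (1998), 153--176.

\bibitem[McD88]{McDuff} D.~McDuff, \emph{The symplectic structure of K\"ahler manifolds of nonpositive curvature}, J. Differential Geom. \textbf{28} (1988), 467--475.

\bibitem[Mos65]{Moser} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem[Pan89]{Pansu} P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) \textbf{129} (1989), 1--60.

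\bibitem[Pla15]{Platis} I.~D. Platis, \emph{Quasiconformal mappings on the Heisenberg group: an overview}, arXiv:1510.02369.

\bibitem[Res94]{Reshetnyak} Yu.~G. Reshetnyak, \emph{Stability theorems in geometry and analysis}, Kluwer, 1994.

\bibitem[TV82]{TV} P.~Tukia and J.~V\"ais\"al\"a, \emph{Quasiconformal extension from dimension $n$ to $n+1$}, Ann. of Math. (2) \textbf{115} (1982), 331--348.

\bibitem[Xie09]{Xie} X.~Xie, \emph{Quasi-isometries between negatively curved Hadamard manifolds}, J. Lond. Math. Soc. (2) \textbf{79} (2009), 15--32.

\end{thebibliography}

\end{document}
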